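\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Mac}{\widetilde H_\delta(X;q,t)}
\newcommand{\Rib}{R_{\gamma,\delta}(X;q)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Yam}{Yam}
\DeclareMathOperator{\RYam}{RYam}
\DeclareMathOperator{\SYam}{SYam}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\ris}{ris}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sgn}{sgn}

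\title{Yamanouchi words and the Schur expansion of Macdonald polynomials beyond the Hall--Littlewood case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roberts expanded the modified Hall--Littlewood polynomial of any diagram $\delta$ into Schur functions as a sum over the Yamanouchi words that do not jam $\delta$. This paper carries that result past $q=0$ in two ways. We first give the Schur expansion of the modified Macdonald polynomial $\Mac$ modulo $q^2$, as a sum over the words that remain Yamanouchi when vertical dominoes are deleted. No set of Yamanouchi words gives such a formula modulo $q^3$ in general. We then show that the words that do not jam $\delta$ bound the Schur coefficients from below in every degree, which proves a formula for $\Mac$ conjectured by Roberts. Both results hold for each descent set separately. The bound comes from an explicit representation of $GL_N$, which also gives an elementary proof that $\Mac$ is Schur positive.
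\end{abstract}

\section{Introduction}

How much of the Schur expansion of a modified Macdonald polynomial can be read from the Yamanouchi words? In \cite{Rob}, answering a question of Garsia, Roberts showed that a natural subset of these words gives the whole expansion at $q=0$. He conjectured that the same words account for part of the expansion in every degree. In this paper we prove that they do, and we find the exact rule one order further in $q$.

The modified Macdonald polynomials $\widetilde H_\mu(X;q,t)=\sum_\lambda\widetilde K_{\lambda\mu}(q,t)s_\lambda$ were proved Schur positive by Haiman \cite{Hai}, using Hilbert schemes. Haglund, Haiman and Loehr \cite{HHL} wrote them as sums over fillings, and hence as positive sums of LLT polynomials. Grojnowski and Haiman \cite{GH} proved the latter Schur positive by Kazhdan--Lusztig theory. Positive combinatorial rules for $\widetilde K_{\lambda\mu}(q,t)$ are known when $\mu$ has two columns \cite{Fis,HHL}, when $\mu$ has three columns \cite{Bla}, when $\mu_2\le2$ \cite{Ass2}, and when $\lambda$ has the form $(a,1^b)$, $(a,2)$ or $(2,2,1^a)$ \cite{Lam}. The general problem is open, even for unicellular LLT polynomials; see \cite[\S6]{KO}. For arbitrary $\lambda$ and $\mu$, the coefficient of $q^0$ is given by the charge statistic \cite{LS} and by the rule of \cite{Rob}. We know of no earlier positive rule for the coefficient of $q^1$.

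As in \cite{Rob}, we allow any finite diagram $\delta\subset\mathbb Z\times\mathbb Z$, and we refine $\Mac$ by the descent set $\gamma$ of a filling, which gives polynomials $\Rib$. The main theorem of \cite{Rob} is the Schur expansion of $R_{\gamma,\delta}(X;0)$ and of $\widetilde H_\delta(X;0,t)$. Our first theorem contains it.

\begin{thm}\label{exact}
Let $\gamma$ be a descent set of a diagram $\delta$, and let $q^m$ be the lowest power of $q$ in $\Rib$. Then
\[
\Rib\equiv\sum_{\lambda\vdash|\delta|}\ \sum_{\substack{w\in\RYam_\delta(\lambda)\\ \Des(w)=\gamma}}q^{\inv(w)}s_\lambda \pmod{q^{m+2}}.
\]
In particular,
\[
\Mac\equiv\sum_{\lambda\vdash|\delta|}\ \sum_{w\in\RYam_\delta(\lambda)}q^{\inv(w)}t^{\maj(w)}s_\lambda\pmod{q^2}.
\]
\end{thm}

\noindent Here $\RYam_\delta(\lambda)$ consists of the fillings of content $\lambda$ with the following property. For each $i$, once every $i+1$ lying directly on top of an $i$ is deleted together with that $i$, the remaining letters $i$ and $i+1$ satisfy the Yamanouchi condition. The range in Theorem~\ref{exact} is the largest possible for a sum over Yamanouchi words; see Remark~\ref{sharp}.

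Our second theorem holds in all degrees. It concerns the set $\Yam_\delta(\lambda)$ of Yamanouchi words that do not jam $\delta$, which is the set used in \cite{Rob}.

\begin{thm}\label{bound}
Let $\gamma$ be a descent set of a diagram $\delta$. Then
\[
\Rib-\sum_{\lambda\vdash|\delta|}\ \sum_{\substack{w\in\Yam_\delta(\lambda)\\ \Des(w)=\gamma}}q^{\inv(w)}s_\lambda
\]
has Schur coefficients in $\mathbb N[q]$. In particular,
\[
\Mac-\sum_{\lambda\vdash|\delta|}\ \sum_{w\in\Yam_\delta(\lambda)}q^{\inv(w)}t^{\maj(w)}s_\lambda
\]
has Schur coefficients in $\mathbb N[q,t]$.
\end{thm}

Theorem~\ref{bound} yields the formula for $\Mac$ in \cite[Conj.~3.9]{Rob}, which had been checked for partitions of size at most seven. It does not yield the finer statement \cite[Conj.~3.8]{Rob} about single components of Assaf's graphs, and we do not obtain a combinatorial rule for all of $\widetilde K_{\lambda\mu}(q,t)$.

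The main tool for Theorem~\ref{bound} is a module $M(G)$ of polynomial-valued functions on words. Its restriction to permutations is the equivariant cohomology of a regular semisimple Hessenberg variety \cite{Tym}, which is known to realize the unicellular LLT polynomials \cite{GP,MS} and to have triangular bases \cite{CHL}. We construct such a basis by a formula modelled on the weight functions of \cite{RTV}, and we pass to a subquotient for each descent set. We then detect Schur functions with a bilinear form, similar to the one used for higher Specht polynomials in \cite{ATY}. Avoiding a jam is exactly what makes a diagonal entry of this form equal to $\pm1$. No geometry is used, and Schur positivity is proved along the way. Theorem~\ref{exact} is proved by a signed cancellation, in the manner of Stembridge's proof of the Littlewood--Richardson rule \cite{Ste}, with free letters defined as by Bender and Knuth \cite{BK}.

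Section~\ref{prelim} fixes notation. Section~\ref{modules} builds the representations, proves Theorem~\ref{bound}, and applies it to Roberts' conjectures. Section~\ref{small} proves Theorem~\ref{exact} and recovers the main theorem of \cite{Rob}. Section~\ref{apps} gives consequences and examples.

\section{Preliminaries}\label{prelim}

\subsection{Diagrams and Fillings}

A \emph{diagram} $\delta$ is a finite set of cells in $\mathbb Z\times\mathbb Z$, and partitions are drawn in French notation. Let $n=|\delta|$. We number the cells $1,\dots,n$ starting with the bottom row, going through each row from right to left. A \emph{filling} is then a word $w=w_1\cdots w_n$ of positive integers. This word is the reverse of the row reading word used in \cite{Rob}.

Two cells are \emph{adjacent}, written $a\sim b$, if they are distinct cells of one row, or if they lie in consecutive rows and the lower is weakly to the left of the upper. In the language of \cite{Rob}, they share a pistol. Let $G_\delta$ be the resulting graph. Edges are always written $ab$ with $a<b$. The edge $ec$ is \emph{stacked} if $c$ is directly on top of $e$, and $D$ denotes the set of stacked edges. The following facts are immediate from the numbering.
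\begin{enumerate}
\item[(G1)] If $a\sim b$ and $a\le a'<b'\le b$, then $a'\sim b'$.
\item[(G2)] If $ec$ is stacked, then $ec$ is the only edge $ab$ with $a\le e$ and $c\le b$.
\item[(G3)] If $ab$ is an edge, then no two cells of the interval $[a,b]$ share a column, except possibly $a$ and $b$.
\end{enumerate}
By a \emph{unit interval graph} we mean a graph on a finite set of integers that satisfies (G1). Induced subgraphs of unit interval graphs are unit interval graphs. By (G2), so is the graph $G_\delta-\beta$ obtained by deleting any set of edges $\beta\subseteq D$.

An edge $ab$ is a \emph{rise} of $w$ if $w_a<w_b$, and $\ris(w)$ is the number of rises. The stacked rises are the \emph{descents} of the filling, and they form the set $\Des(w)$. We call any subset $\gamma\subseteq D$ a \emph{descent set} of $\delta$. (In \cite{Rob} a descent is recorded by its upper cell.)

\subsection{Symmetric Functions}

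Let $\operatorname{arm}(c)$ be the number of cells to the right of $c$ in its row, and $\operatorname{leg}(c)$ the number above $c$ in its column. The statistics of \cite{HHL,Rob} are
\[
\inv(w)=\ris(w)-\sum_{ec\in\Des(w)}(1+\operatorname{arm}(c)),\qquad
\maj(w)=\sum_{ec\in\Des(w)}(1+\operatorname{leg}(c)).
\]
The first formula counts the inversion triples and inversion pairs of \cite[\S2.3]{Rob}. Indeed, each unstacked edge belongs to exactly one triple or pair, and the unstacked rises of a triple outnumber its descents by one if it is an inversion triple and by zero otherwise. In particular $\inv(w)\ge0$. Writing $X^w=x_{w_1}\cdots x_{w_n}$, set
\[
\Mac=\sum_w q^{\inv(w)}t^{\maj(w)}X^w,\qquad
\Rib=\sum_{\Des(w)=\gamma}q^{\inv(w)}X^w .
\]
Standardization shows that this is the function $\Mac$ of \cite{Rob}. When $\delta$ is a partition, it is the modified Macdonald polynomial by the main theorem of \cite{HHL}.

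Since $\maj(w)$ depends only on $\Des(w)$, the statements about $\Mac$ in Theorems~\ref{exact} and~\ref{bound} follow from those about $\Rib$ by summing over $\gamma$.

\subsection{Yamanouchi Words}

A word is \emph{Yamanouchi} if, for every $i$, each prefix has at least as many letters $i$ as letters $i+1$. Let $\Yam(\lambda)$ be the set of those with content $\lambda$. Such a word \emph{jams} $\delta$ if, for some $i$ and $j$, the cell of its $j$th letter $i$ is adjacent to the cell of its $(j+1)$st letter $i+1$. The words of $\Yam(\lambda)$ that do not jam $\delta$ form the set $\Yam_\delta(\lambda)$.

\begin{dfn}
An \emph{$i$-domino} of $w$ is a stacked edge $ec$ with $w_e=i$ and $w_c=i+1$. A cell is \emph{$i$-free} if its letter is $i$ or $i+1$ and it lies in no $i$-domino. Let $\hgt_i(p;w)$ be the number of $i$-free cells $a\le p$ with letter $i$, minus the number with letter $i+1$. We call $w$ \emph{reduced Yamanouchi} if $\hgt_i(p;w)\ge0$ for all $i$ and $p$. The set of such words with content $\lambda$ is $\RYam_\delta(\lambda)$.
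\end{dfn}

Distinct $i$-dominoes are disjoint, so
\begin{equation}\label{height}
\begin{split}
\hgt_i(p;w)={}&\#\{a\le p: w_a=i\}-\#\{a\le p:w_a=i+1\}\\
&-\#\{\text{$i$-dominoes } ec: e\le p<c\}.
\end{split}
\end{equation}
In particular $\RYam_\delta(\lambda)\subseteq\Yam(\lambda)$.

\section{Representations attached to $G_\delta$}\label{modules}

\subsection{The modules $M(G)$ and $P_\gamma$}

Fix $N\ge n$. Let $G$ be a unit interval graph on a set $V$, and let $\CC[z]=\CC[z_a:a\in V]$. Words are functions $u\colon V\to[N]$, and we compare them lexicographically. Define $M(G)$ to be the graded $\CC[z]$-module of all functions $f\colon[N]^V\to\CC[z]$ such that
\[
f(u)\equiv f(u\circ(a\,b))\pmod{z_a-z_b}\qquad\text{for all words $u$ and edges $ab$}.
\]
We may regard $f$ as an element of $(\CC^N)^{\otimes V}\otimes\CC[z]$. The condition then says that $f$ is symmetric in the tensor factors $a$ and $b$ modulo $z_a-z_b$. Hence $GL_N$ acts on $M(G)$, preserving degrees. A function supported on words of one content is a weight vector with that content as its weight.

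\begin{lem}\label{flow}
For each word $w$ there is an element $f_w^G\in M(G)$ such that
\begin{enumerate}
\item $f^G_w$ is homogeneous of degree $\ris(w)$,
\item $f^G_w(u)=0$ unless $u$ has the content of $w$ and $u\le w$,
\item $f^G_w(w)=\prod(z_a-z_b)$, the product being over the rises $ab$ of $w$.
\end{enumerate}
Any family with these properties is a $\CC[z]$-basis of $M(G)$.
\end{lem}

\begin{proof}
We construct $f=f_w^G$ by induction on $|V|$, taking $f=1$ when $V$ is empty. Let $k$ be the largest letter of $w$, and let $A=\{a:w_a<k\}$. Let $g$ be the element already constructed for the word $w|_A$ and the graph induced on $A$. Let $\Delta_A$ be the product of $z_s-z_{s'}$ over the edges $ss'$ inside $A$. For $s\in A$ and $a\in V$, put
\[
\theta_s(a)=\prod_{b>s,\ b\sim s}(z_a-z_b)\quad\text{if }a\le s,\qquad\theta_s(a)=0\quad\text{if }a>s.
\]
An injection $\phi\colon A\to V$ acts on polynomials by $z_s\mapsto z_{\phi(s)}$. If $u$ has the content of $w$, define
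\[
f(u)=\sum_{\phi}\Theta_\phi\,c_\phi(u),\qquad
\Theta_\phi=\prod_{s\in A}\theta_s(\phi(s)),\qquad
c_\phi(u)=\frac{\phi\bigl(g(u\circ\phi)\bigr)}{\phi(\Delta_A)},
\]
where the sum is over all injections. Otherwise put $f(u)=0$.

\medskip\noindent\emph{Proof of properties 1--3.}
The rises of $w$ are the rises of $w|_A$ together with the edges $sb$ having $s\in A$ and $b\notin A$. Every term therefore has degree $\ris(w)$. In a nonzero term we have $\phi(s)\le s$ for all $s$, and $\phi(A)=\{a:u_a<k\}$. For $u=w$ this forces $\phi$ to be the identity, which gives property 3.

Suppose that $u$ and $w$ agree before $p$ and that $u_p>w_p$. Then $p\in A$, and the same two conditions force $\phi(s)=s$ for all $s\le p$ in $A$, by induction on $s$. Thus $u\circ\phi>w|_A$ and the term vanishes. This gives property 2.

\medskip\noindent\emph{Proof that $f\in M(G)$.}
Fix any $a<b$ in $V$. Let $\tau=(a\,b)$ and $\pi=z_a-z_b$. Let $\cO$ be the ring of rational functions with no pole along $\pi=0$, and write $\equiv$ for congruence modulo $\pi\cO$. Note that $\tau h\equiv h$ for $h\in\cO$. Call $\phi$ \emph{singular} if $\{a,b\}=\{\phi(s),\phi(s')\}$ for an edge $ss'$ inside $A$. Then $\pi$ divides $\phi(\Delta_A)$ exactly once if $\phi$ is singular, and not at all otherwise.

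We first claim that
\begin{equation}\label{theta}
\Theta_\phi\equiv\Theta_{\tau\phi}\qquad\text{if $a\sim b$ or $\phi$ is singular.}
\end{equation}
The definition gives $\theta_s(a)\equiv\theta_s(b)$ whenever $s<a$, $b\le s$, or $s\sim b$. If $a\sim b$, then every $s$ is of one of these kinds by (G1). Now let $\phi$ be singular, with edge $ss'$. If $b>s'$, both sides of \eqref{theta} vanish. If $b\le s'$, then $s$ and $s'$ are both of the listed kinds, again by (G1). This proves the claim.

Next put $d_\phi=c_\phi(u)-c_\phi(u\circ\tau)$. Then $d_\phi\in\cO$. This is clear if $\phi$ is not singular. If it is, then $u\circ\tau\circ\phi=u\circ\phi\circ(s\,s')$, and the congruence for $g$ along $ss'$ cancels the pole. We also have $c_{\tau\phi}(u)=\tau\bigl(c_\phi(u\circ\tau)\bigr)$, and so $d_{\tau\phi}=-\tau d_\phi$.

The nonsingular terms of $f(u)$ lie in $\cO$, and the singular ones come in pairs $\{\phi,\tau\phi\}$. With $c=c_\phi(u)$, such a pair contributes
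\[
(\Theta_\phi-\Theta_{\tau\phi})\,c+\Theta_{\tau\phi}\,(c+\tau c)-\Theta_{\tau\phi}\,\tau d_\phi .
\]
This lies in $\cO$ by \eqref{theta}, since $\pi c\in\cO$ and $c+\tau c=(\pi c-\tau(\pi c))/\pi$. As $a$ and $b$ were arbitrary, $f(u)$ is a polynomial. Finally, if $a\sim b$, then
\[
f(u)-f(u\circ\tau)=\sum_\phi\Theta_\phi d_\phi=\sum_\phi\Theta_{\tau\phi}d_{\tau\phi}\equiv-\sum_\phi\Theta_\phi d_\phi ,
\]
so $f(u)\equiv f(u\circ\tau)$.

\medskip\noindent\emph{Proof of the last assertion.}
Such a family is independent by triangularity. Given a nonzero $h\in M(G)$, let $w$ be the largest word with $h(w)\ne0$. If $ab$ is a rise of $w$, then $w\circ(a\,b)>w$, so $z_a-z_b$ divides $h(w)$. Hence we can subtract a multiple of $f_w^G$ to clear the value at $w$, and continue by induction on $w$.
\end{proof}

From now on $G=G_\delta$. Let $\mathfrak m=(z_1,\dots,z_n)$ and $\overline M=M(G)/\mathfrak mM(G)$. For $\beta\subseteq D$, put
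\[
z_\beta=\prod_{ec\in\beta}(z_e-z_c),\qquad M_\beta=z_\beta\,M(G-\beta)\subseteq M(G).
\]
The image $\overline M_\beta$ of $M_\beta$ in $\overline M$ is a graded $GL_N$-submodule. For each word $w$, let
\[
\xi_w=z_{\Des(w)}\,f_w^{\,G-\Des(w)}\in M_{\Des(w)}.
\]

\begin{lem}\label{adapted}
The elements $\xi_w$ have the three properties in Lemma~\ref{flow} for $G$. The images of those with $\Des(w)\supseteq\beta$ form a basis of $\overline M_\beta$.
\end{lem}

\begin{proof}
The elements $z_{\Des(w)\setminus\beta}\,f_w^{\,G-\Des(w)}$ lie in $M(G-\beta)$ and have the three properties for $G-\beta$, so they form a basis of $M(G-\beta)$. The case $\beta=\emptyset$ gives the first assertion, and shows that the $\xi_w$ give a basis of $\overline M$. In general, multiplying by $z_\beta$ shows that $M_\beta$ is spanned by the elements $z_{\beta\setminus\Des(w)}\,\xi_w$. Now reduce modulo $\mathfrak m$.
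\end{proof}

For a descent set $\gamma$, define the graded $GL_N$-module
\[
P_\gamma=\overline M_\gamma\Big/\sum_{\beta\supsetneq\gamma}\overline M_\beta .
\]

\begin{cor}\label{positive}
Up to a power of $q$, the graded character of $P_\gamma$ is $R_{\gamma,\delta}(x_1,\dots,x_N;q)$. Hence $\Rib$ and $\Mac$ are symmetric and Schur positive.
\end{cor}

\begin{proof}
By Lemma~\ref{adapted}, the $\xi_w$ with $\Des(w)=\gamma$ give a basis of $P_\gamma$, so the character is $\sum q^{\ris(w)}X^w$ over these words. Each graded piece of $P_\gamma$ is a finite-dimensional polynomial representation of $GL_N$, and $N\ge n$ is arbitrary.
\end{proof}

\subsection{The proof of Theorem~\ref{bound}}

Fix $\lambda\vdash n$. A \emph{tableau} is a bijection $U$ from $[n]$ to the cells of $\lambda$. Let $\row U$ and $\col U$ be the words whose $a$th letters are the row and the column of $U(a)$. Let $\sgn U$ be the sign of $U$ relative to one fixed tableau. The map $Q\mapsto\row Q$ is a bijection from the standard tableaux to $\Yam(\lambda)$.

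Let $\Delta$ be the product of $z_a-z_b$ over all edges of $G$. For $f,g\in M(G)$, define
\[
\langle f,g\rangle=\frac1\Delta\sum_U\sgn(U)\,f(\row U)\,g(\col U).
\]
Let $Y_i$ be the lowering operator of $\mathfrak{gl}_N$ that changes a letter $i$ to $i+1$. Thus $(Y_if)(u)$ is the sum of $f(u')$ over the words $u'$ obtained from $u$ by changing one $i+1$ to $i$.

\begin{lem}\label{form}
If $f\in M_\beta$ and $g\in M_{\beta'}$, then $\langle f,g\rangle$ is a polynomial divisible by $z_{\beta\cap\beta'}$. Moreover, $\langle Y_if,g\rangle=0$.
\end{lem}

\begin{proof}
Write $f=z_\beta f'$ and $g=z_{\beta'}g'$, and consider the sum $\Delta\langle f',g'\rangle$. If $ab$ is an edge outside $\beta\cup\beta'$, the terms of $U$ and $U\circ(a\,b)$ cancel modulo $z_a-z_b$. The sum is therefore divisible by $\Delta/z_{\beta\cup\beta'}$. Since $z_\beta z_{\beta'}=z_{\beta\cup\beta'}z_{\beta\cap\beta'}$, the first claim follows.

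The terms of $\langle Y_if,g\rangle$ are indexed by pairs $(U,a)$ with $U(a)$ in row $i+1$. Let $a'$ be the entry of row $i$ in the same column. Then the terms of $(U,a)$ and $(U\circ(a\,a'),a')$ cancel.
\end{proof}

\begin{lem}\label{triangular}
Let $Q$ and $Q'$ be standard tableaux of shape $\lambda$.
\begin{enumerate}
\item If $\row Q<\row Q'$, then $\langle\xi_{\row Q},\xi_{\col Q'}\rangle=0$.
\item If $\row Q$ does not jam $\delta$, then $\langle\xi_{\row Q},\xi_{\col Q}\rangle=\pm1$ and $\Des(\col Q)=D\setminus\Des(\row Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $\row Q\le\row Q'$, and let $U$ give a nonzero term of $\langle\xi_{\row Q},\xi_{\col Q'}\rangle$. Then $\row U\le\row Q$ and $\col U\le\col Q'$. We show that $U=Q=Q'$.

Suppose that the three tableaux agree on $1,\dots,p-1$, and that these entries fill the partition $\nu$. The cells $Q(p)=(i,j)$ and $Q'(p)=(i',j')$, given by row and column, can each be added to $\nu$. Since $i\le i'$, we have $j'\le j$. The cell $U(p)$ lies outside $\nu$, in a row at most $i$ and a column at most $j'$. The only cell of $[i]\times[j]$ outside $\nu$ is $(i,j)$. Hence $U(p)=(i,j)$ and $j'=j$, so the three tableaux agree on $p$ as well.

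This proves part 1, and it shows that
\[
\langle\xi_{\row Q},\xi_{\col Q}\rangle=\pm\,\xi_{\row Q}(\row Q)\,\xi_{\col Q}(\col Q)/\Delta .
\]
Because $Q$ is standard, every edge $ab$ is a rise of $\row Q$ or of $\col Q$. Suppose that it is a rise of both, and let $Q(a)=(i,j)$. Then $\lambda$ contains the cell $(i+1,j+1)$, and its entry $b'$ satisfies $a<b'\le b$. By (G1) we have $a\sim b'$, so $\row Q$ jams $\delta$. Thus, if there is no jam, every edge is a rise of exactly one of the two words. Part 2 follows from property 3 of Lemma~\ref{flow}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{bound}}]
Fix $\lambda$, $\gamma$ and $d$. Let $\mathcal Y$ be the set of $w\in\Yam_\delta(\lambda)$ with $\Des(w)=\gamma$ and $\ris(w)=d$. By complete reducibility, the multiplicity of $s_\lambda$ in degree $d$ of $P_\gamma$ is the dimension of the part of degree $d$ and weight $\lambda$ in
\[
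P'=P_\gamma\Big/\sum_iY_iP_\gamma .
\]
By Corollary~\ref{positive}, it is enough to show that the $\xi_w$ with $w\in\mathcal Y$ are linearly independent in $P'$.

For $v=\row Q\in\mathcal Y$, let $\ell_v(f)$ be the constant term of $\langle f,\xi_{\col Q}\rangle$. This functional vanishes on $\mathfrak mM(G)$ and, by Lemma~\ref{form}, on the image of each $Y_i$. By Lemma~\ref{triangular} we have $\xi_{\col Q}\in M_{D\setminus\gamma}$. Every $\beta\supsetneq\gamma$ meets $D\setminus\gamma$, so Lemma~\ref{form} shows that $\ell_v$ vanishes on $M_\beta$. Hence $\ell_v$ induces a functional on $P'$. By Lemma~\ref{triangular}, the matrix $(\ell_v(\xi_w))_{v,w\in\mathcal Y}$ is triangular with diagonal entries $\pm1$.
\end{proof}

\subsection{Roberts' Conjectures}

Here we use the notation of \cite{Rob}. Standard fillings are identified with permutations through their row reading words, $\sigma(\pi)$ is the signature of $\pi$, and $F_\sigma$ is the fundamental quasisymmetric function. The standardizations of the words in $\Yam(\lambda)$ and $\Yam_\delta(\lambda)$ form the sets $\SYam(\lambda)$ and $\SYam_\delta(\lambda)$. Standardization preserves rises. Let $V_{\gamma,k}$ be the set of $\pi\in S_n$ with $\Des(\pi)=\gamma$ and $\inv(\pi)=k$.

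\begin{cor}\label{conj}
For every diagram $\delta$ there is an injection $f_\delta\colon\bigcup_{\lambda\vdash n}\SYam(\lambda)\to S_n$ that preserves signatures, fixes every element of each $\SYam_\delta(\lambda)$, and satisfies
\begin{equation}\label{classes}
\sum_{\pi\in V_{\gamma,k}}F_{\sigma(\pi)}=\sum_{\lambda\vdash n}\#\{\pi\in\SYam(\lambda):f_\delta(\pi)\in V_{\gamma,k}\}\,s_\lambda
\end{equation}
for all $\gamma$ and $k$. Consequently,
\[
\Mac=\sum_{\lambda\vdash n}\ \sum_{\pi\in\SYam(\lambda)}q^{\inv(f_\delta(\pi))}t^{\maj(f_\delta(\pi))}s_\lambda .
\]
\end{cor}

\begin{proof}
The left side of \eqref{classes} is the coefficient of $q^k$ in $\Rib$. Let $K_{\gamma,k}$ be the coefficient of $s_\lambda$ in it. All elements of $\SYam(\lambda)$ have the same signature $\sigma_\lambda$, this signature determines $\lambda$, and $F_{\sigma_\lambda}$ occurs in $s_\lambda$. By Schur positivity, at least $K_{\gamma,k}$ elements of $V_{\gamma,k}$ have signature $\sigma_\lambda$. By Theorem~\ref{bound}, at most $K_{\gamma,k}$ elements lie in $\SYam_\delta(\lambda)$. So we may choose exactly $K_{\gamma,k}$ elements of $V_{\gamma,k}$ with signature $\sigma_\lambda$, including all those in $\SYam_\delta(\lambda)$.

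Since $\widetilde H_\delta(X;1,1)=s_{(1)}^n$, we have $\sum_{\gamma,k}K_{\gamma,k}=|\SYam(\lambda)|$. Let $f_\delta$ send $\SYam(\lambda)$ onto the chosen elements by any bijection that fixes $\SYam_\delta(\lambda)$.
\end{proof}

\begin{remark}
The last identity is the formula of \cite[Conj.~3.9]{Rob}. Each $V_{\gamma,k}$ is a union of components of Assaf's graph \cite{Ass1}, and \cite[Conj.~3.8]{Rob} asks for \eqref{classes} on each component separately. That would imply that every component is Schur positive, a conjecture of Assaf discussed in \cite{BF}. We have not proved it.
\end{remark}

\section{Fillings of Small Excess}\label{small}

\subsection{The excess of a filling}

For a descent set $\gamma$, define a filling $w^\gamma$ by $w^\gamma_c=w^\gamma_e+1$ if $ec\in\gamma$, and $w^\gamma_c=1$ if $c$ is not the top of an edge in $\gamma$. This is the construction of \cite[Def.~4.5]{Rob}, and $\Des(w^\gamma)=\gamma$.

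Let $\Des(w)=\gamma$. The \emph{excess} of $w$ on a pair of distinct columns is the number of rises of $w$ joining those columns, minus the number of rises of $w^\gamma$ joining them. Every unstacked edge joins two distinct columns, so the sum of these numbers over all pairs is
\[
\ex(w):=\inv(w)-\inv(w^\gamma).
\]

\begin{lem}\label{nonneg}
The excess on every pair of columns is nonnegative. In particular, the number $m$ in Theorem~\ref{exact} is $\inv(w^\gamma)$.
\end{lem}

\begin{proof}
Let $dc$ be a rise of $w^\gamma$ joining the two columns. Then $w_c^\gamma>1$, so $ec\in\gamma$ for some $e$, and $e<d<c$ by (G2). The edge $ed$ joins the same two columns. It determines $dc$, and it is not a rise of $w^\gamma$, because $w^\gamma_d\le w^\gamma_c-1=w^\gamma_e$. So the sets $\{ed,dc\}$ coming from different rises $dc$ are disjoint. Each of them contains a rise of $w$, because $w_e<w_c$.
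\end{proof}

An \emph{$i$-rise} is a rise joining two $i$-free cells. It is never stacked.

\begin{lem}\label{refill}
Refill the $i$-free cells of $w$ with letters $i$ and $i+1$, in such a way that no stacked pair of them becomes a rise. This does not change the descents, the $i$-dominoes, or the number of rises other than $i$-rises that join any two given columns.
\end{lem}

\begin{proof}
Apart from edges between two $i$-free cells, only an edge between an $i$-free cell $d$ and a cell of an $i$-domino $ec$ can change status. If $d<e$, then $d\not\sim c$ by (G2), and $de$ is never a rise. If $d>c$, then $d\not\sim e$, and $cd$ is never a rise. If $e<d<c$, then $ed$ and $dc$ are unstacked edges joining the same two columns, and exactly one of them is a rise, whichever letter $d$ has.
\end{proof}

One such refilling gives the letter $i+1$ to every $i$-free cell. We call this \emph{raising $i$}. It destroys all $i$-rises, so the last two lemmas give the following.

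\begin{cor}\label{raise}
Raising $i$ does not increase the excess on any pair of columns. The excess on a pair of columns is at least the number of $i$-rises joining them.
\end{cor}

The next proposition shows that Theorem~\ref{exact} reduces to \cite[Thm.~1.1]{Rob} at $q=0$, since a word with $\inv(w)=0$ has excess $0$.

\begin{prop}\label{compare}
We have $\Yam_\delta(\lambda)\subseteq\RYam_\delta(\lambda)$, and the two sets contain the same words of excess $0$.
\end{prop}

\begin{proof}
Let $w$ be Yamanouchi with $\hgt_i(p;w)<0$. Let $j$ be the number of letters $i+1$ in the cells up to $p$, and let $P$ be the number of $i$-dominoes $ec$ with $e\le p<c$. By \eqref{height}, $P\ge1$ and there are fewer than $j+P$ letters $i$ up to $p$. Among these dominoes take the one with $c$ largest. Then $e$ holds the $l$th letter $i$ for some $l<j+P$, and there are at least $j+P$ letters $i+1$ up to $c$. So the $(l+1)$st letter $i+1$ lies in $(e,c]$, and $w$ jams $\delta$.

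Now let $w$ be reduced Yamanouchi. Suppose that the cell $a$ of its $j$th letter $i$ is adjacent to the cell $b$ of its $(j+1)$st letter $i+1$. Let $h=\hgt_i(a-1;w)$, and let $P$ count the $i$-dominoes $ec$ with $e<a\le c$. By \eqref{height}, the interval $[a,b]$ contains $h+P+2$ letters $i+1$. By (G2), at most $P+1$ of them lie in $i$-dominoes, so at least $h+1$ are $i$-free. Since $\hgt_i$ stays nonnegative, one of these is preceded in $[a,b]$ by an $i$-free letter $i$. This gives an $i$-rise, so $\ex(w)\ge1$.
\end{proof}

\subsection{The proof of Theorem~\ref{exact}}

Fix $\gamma$, $\lambda$, and $k\in\{0,1\}$. Let $W$ be the set of words in $[N]^n$ with descent set $\gamma$ and excess $k$. Let $\rho=(N-1,\dots,1,0)$. Put $\epsilon(w)=\sgn(\omega)$ if the content of $w$ is $\omega(\lambda+\rho)-\rho$ for some $\omega\in S_N$, and $\epsilon(w)=0$ otherwise. The polynomial $\sum_{w\in W}X^w$ is symmetric, so by the bialternant formula its coefficient of $s_\lambda$ is
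\begin{equation}\label{signed}
\sum_{w\in W}\epsilon(w).
\end{equation}

Let $p_i(w)$ be the least $p$ with $\hgt_i(p;w)<0$. We set $p_i(w)=\infty$ if there is none, and $p_0(w)=\infty$. If $p=p_i(w)$ is finite, then $p$ is $i$-free, $w_p=i+1$, and $\hgt_i(p;w)=-1$. In particular the finite values among the $p_i(w)$ are distinct.

\begin{lem}\label{gap}
Let $w\in W$ and $p=p_i(w)<\infty$. Then no $i$-free cell $a<p$ with letter $i$ is adjacent to $p$ or to a later cell.
\end{lem}

\begin{proof}
Otherwise $a\sim p$ by (G1). We have $\hgt_i(a;w)\ge1$, so $(a,p]$ contains two $i$-free letters $i+1$. These give two $i$-rises, and $\ex(w)\ge2$ by Corollary~\ref{raise}.
\end{proof}

Call $w,w'\in W$ \emph{$i$-equivalent} if $p_i(w)<\infty$ and $w'$ is obtained by refilling the $i$-free cells after $p_i(w)$ with letters $i$ and $i+1$. By Lemma~\ref{refill}, the two words have the same $i$-dominoes, the same $i$-free cells, and the same $p_i$. So this is an equivalence relation on the words of $W$ with $p_i<\infty$. A union of its classes will be called \emph{$i$-closed}.

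\begin{lem}\label{cancel}
The sum of $\epsilon$ over an $i$-closed set is zero.
\end{lem}

\begin{proof}
Consider the class of $w$, and let $\delta'$ be the diagram formed by the $i$-free cells after $p_i(w)$. By Lemmas~\ref{refill} and~\ref{gap}, a filling of $\delta'$ by $i$ and $i+1$ gives a member of the class exactly when it has no descents and has as many rises as $w|_{\delta'}$. Since $R_{\emptyset,\delta'}(X;q)$ is symmetric, the number of these fillings with $a$ letters $i$ and $b$ letters $i+1$ is symmetric in $a$ and $b$. Outside $\delta'$ the letter $i+1$ occurs once more than the letter $i$. Exchanging $a$ and $b$ therefore exchanges coordinates $i$ and $i+1$ of the content plus $\rho$, and so negates $\epsilon$.
\end{proof}

We would like to cancel each word using its smallest $p_i$. The difficulty is that refilling can create or destroy $(i-1)$-dominoes, and so move $p_{i-1}$. The next lemma records this effect.

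\begin{lem}\label{effect}
Let $w$ and $w'$ be $i$-equivalent and agree in the cells $1,\dots,b$, and let $a\le b$. Then $\hgt_j(a;w)=\hgt_j(a;w')$ for $j\ne i-1$. For $i>1$,
\[
\hgt_{i-1}(a;w)+\eta(w)=\hgt_{i-1}(a;w')+\eta(w'),
\]
where $\eta$ counts the $(i-1)$-dominoes $ec$ such that $e\le a$, $c>b$, and $c$ is $i$-free.
\end{lem}

\begin{proof}
We use \eqref{height}. Suppose that $ec$, with $e\le a$, is a $j$-domino of only one of the two words. Then the letter in $c$ was changed. So $c>b$, the cell $c$ is $i$-free, and $j+1\in\{i,i+1\}$. The words have the same $i$-dominoes, so $j=i-1$.
\end{proof}

Let $\cA_i$ be the set of $w\in W$ for which $p_i$ is finite and is the smallest of the $p_j$. Let $\cB_i$ be the set of $w\in\cA_i$ for which $p_{i+1}$ is the second smallest and there is an $i$-domino $ec$ such that
\begin{equation}\label{special}
e<p_i<p_{i+1}<c\qquad\text{and}\qquad c\text{ is $(i+1)$-free.}
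\end{equation}
We put $\cB_0=\emptyset$.

\begin{lem}\label{structure}
Let $w\in\cB_i$, let $ec$ be as in \eqref{special}, and write $p=p_i(w)$ and $r=p_{i+1}(w)$.
\begin{enumerate}
\item The column of $p$ has positive excess with the column of $e$ or with the column of $r$.
\item No cell strictly between $p$ and $r$ is $i$-free.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a claim. Let $v$ be any word in which $ec$ is an $i$-domino, $c$ and $r$ are $(i+1)$-free, and $v_r=i+2$. Let $d$ be an $i$-free cell of $v$ with $v_d=i+1$ and $e<d<r$. Then, in $v$, the column of $d$ has positive excess with the column of $e$ or of $r$.

Indeed, if $d$ is $(i+1)$-free, then $dr$ is an $(i+1)$-rise. If it is not, raise $i+1$. The letter in $c$ becomes $i+2$, so $e$ becomes $i$-free, while $d$ keeps its letter and stays $i$-free. Thus $ed$ is an $i$-rise of the new word. In both cases the claim follows from Corollary~\ref{raise}.

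Part 1 is the case $v=w$ and $d=p$. For part 2, suppose that $d$ is $i$-free with $p<d<r$. Form $v$ from $w$ by giving the letter $i+1$ to every $i$-free cell after $p$. By Lemma~\ref{gap}, this creates no new rise between $i$-free cells. By Lemma~\ref{refill}, $v$ has the same $i$-dominoes as $w$, and $\ex(v)\le\ex(w)$. The cell $c$ is still $(i+1)$-free, since no letter $i+2$ has changed. So is $r$, since the cell directly below $r$, if there is one, comes before $e$ by (G2) and is unchanged.

The claim now applies to $v$ with both $p$ and $d$. By (G3), the cells $e,p,d,r$ lie in four different columns. So two different pairs of columns have positive excess, and $\ex(v)\ge2$. This is a contradiction.
\end{proof}

\begin{lem}\label{closed}
The sets $\cB_i$ and $\cA_i\cup\cB_{i-1}$ are $i$-closed.
\end{lem}

\begin{proof}
\emph{The set $\cB_i$.}
Let $w\in\cB_i$, with $e,p,r,c$ as above, and let $w'$ be $i$-equivalent to $w$. By part 2 of Lemma~\ref{structure}, the two words agree up to $r$. By Lemma~\ref{effect}, the functions $\hgt_j$ with $j\ne i-1$ agree up to $r$ as well. Also, $ec$ is an $i$-domino of $w'$, and $c$ is still $(i+1)$-free. So $w'\in\cB_i$ unless $d=p_{i-1}(w')<r$.

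Suppose that this happens. Then $d$ has letter $i$ and is $(i-1)$-free in both words, and $\hgt_{i-1}(d;w')<0\le\hgt_{i-1}(d;w)$. By Lemma~\ref{effect} with $a=d$ and $b=r$, there is a stacked edge $e'c'$ with $e'<d<r<c'$ that is an $(i-1)$-domino of $w'$ but not of $w$. Hence $e'd$ is an $(i-1)$-rise of $w$, and the columns of $e'$ and $d$ have positive excess in $w$.

The cells $e',e,p,r$ are distinct, as their letters are $i-1,i,i+1,i+2$. They all lie in $[e,c)$ or all in $[e',c')$, so by (G3) they lie in different columns. The pair of columns just found therefore differs from the pair in part 1 of Lemma~\ref{structure}. This gives $\ex(w)\ge2$, a contradiction.

\medskip\noindent\emph{The set $\cA_i\cup\cB_{i-1}$.}
Let $w$ lie in this set, let $w'$ be $i$-equivalent to $w$, and let $p=p_i(w)$. By Lemma~\ref{effect}, $p_j(w')>p$ for all $j\ne i-1,i$. If also $p_{i-1}(w')>p$, then $w'\in\cA_i$.

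Otherwise let $d=p_{i-1}(w')<p$, and apply Lemma~\ref{effect} with $a=d$ and $b=p$. If $\eta(w')\ge1$, then $w'\in\cB_{i-1}$, as required. Suppose instead that $\eta(w')=0$, so that
\[
\hgt_{i-1}(d;w)=-1-\eta(w).
\]
Then $p_{i-1}(w)\le d<p$, and so $w\in\cB_{i-1}$. The cell $d$ is $(i-1)$-free in $w$, so part 2 of Lemma~\ref{structure} forces $d=p_{i-1}(w)$. But then $\hgt_{i-1}(d;w)=-1$, while $\eta(w)\ge1$ by \eqref{special}. This contradicts the displayed equation.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{exact}}]
By Lemmas~\ref{cancel} and~\ref{closed}, the sum of $\epsilon$ vanishes on $\cB_{i-1}$ and on $\cA_i\cup\cB_{i-1}$. This union is disjoint, so the sum vanishes on $\cA_i$. The sets $\cA_i$ partition the words of $W$ that are not reduced Yamanouchi. Hence only reduced Yamanouchi words remain in \eqref{signed}. The content of such a word is a partition, so $\epsilon$ is $1$ if the content is $\lambda$ and $0$ otherwise. Thus \eqref{signed} equals $|W\cap\RYam_\delta(\lambda)|$. By Lemma~\ref{nonneg}, the cases $k=0$ and $k=1$ give the coefficients of $q^m$ and $q^{m+1}$. The statement for $\Mac$ follows because $m\ge0$.
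\end{proof}

\section{Further Applications to Symmetric Functions}\label{apps}

\subsection{The $q,t$-Kostka polynomials}

Write $n(\mu)=\sum_i(i-1)\mu_i$. The standard symmetries \cite{Hag}
\[
\widetilde K_{\lambda\mu}(q,t)=\widetilde K_{\lambda\mu'}(t,q)=q^{n(\mu')}t^{n(\mu)}\widetilde K_{\lambda'\mu}(q^{-1},t^{-1})
\]
carry Theorem~\ref{exact} to all four sides of the range of exponents.

\begin{cor}
Let $\lambda,\mu\vdash n$. The coefficient of $q^at^b$ in $\widetilde K_{\lambda\mu}(q,t)$ is the number of words $w$ as follows.
\begin{enumerate}
\item If $a\le1$: $w\in\RYam_\mu(\lambda)$ with $(\inv,\maj)=(a,b)$.
\item If $b\le1$: $w\in\RYam_{\mu'}(\lambda)$ with $(\inv,\maj)=(b,a)$.
\item If $a\ge n(\mu')-1$: $w\in\RYam_\mu(\lambda')$ with $(\inv,\maj)=(n(\mu')-a,\,n(\mu)-b)$.
\item If $b\ge n(\mu)-1$: $w\in\RYam_{\mu'}(\lambda')$ with $(\inv,\maj)=(n(\mu)-b,\,n(\mu')-a)$.
\end{enumerate}
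\end{cor}

As an example, the reduced Yamanouchi fillings of $\mu=(3,3)$ with $\inv=1$ are
\[
\begin{matrix}111\\121\end{matrix}\qquad
\begin{matrix}121\\111\end{matrix}\qquad
\begin{matrix}211\\121\end{matrix}\qquad
\begin{matrix}212\\111\end{matrix}\qquad
\begin{matrix}311\\121\end{matrix}\qquad
\begin{matrix}321\\111\end{matrix}\qquad
\begin{matrix}231\\121\end{matrix}\qquad
\begin{matrix}232\\111\end{matrix}
\]
and so the coefficient of $q$ in $\widetilde H_{(3,3)}(X;q,t)$ is
\[
(1+t)s_{51}+(t+t^2)s_{42}+(t+t^2)s_{411}+(t^2+t^3)s_{321}.
\]
Neither $\Yam(\lambda)$ nor $\Yam_\delta(\lambda)$ can replace $\RYam_\delta(\lambda)$ in Theorem~\ref{exact}. The fillings
\[
\begin{matrix}212\\121\end{matrix}\qquad\text{and}\qquad\begin{matrix}332\\211\\111\end{matrix}
\]
both have $\inv=1$. The first is Yamanouchi but not reduced Yamanouchi. The second is reduced Yamanouchi but jams $(3,3,3)$.

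\subsection{The limits of Yamanouchi words}

We can say exactly how many terms Theorem~\ref{bound} leaves out.

\begin{cor}
The coefficient of $s_\lambda$ in $\Mac$ exceeds $\sum_{w\in\Yam_\delta(\lambda)}q^{\inv(w)}t^{\maj(w)}$ by a sum of $|\Yam(\lambda)\setminus\Yam_\delta(\lambda)|$ monomials. In particular, the two are equal if and only if no word of $\Yam(\lambda)$ jams $\delta$.
\end{cor}

\begin{proof}
The difference lies in $\mathbb N[q,t]$ by Theorem~\ref{bound}. Now set $q=t=1$.
\end{proof}

A jam requires four mutually adjacent cells and $\lambda_2\ge2$. So equality holds when $\lambda$ is a hook, and when no pistol of $\delta$ has more than three cells. The second case recovers \cite[Lem.~2.12]{Rob} and the two-column rule of \cite{HHL}.

\begin{remark}\label{sharp}
No subset of the Yamanouchi words, weighted by $\inv$ and $\maj$, gives the expansion modulo $q^3$ for all diagrams. For $\mu=(4)$ we have $\widetilde K_{(2,2),\mu}=q^2+q^4$, while the two words $1212$ and $1122$ of $\Yam((2,2))$ have $\inv$ equal to $3$ and $4$. The proof of \cite[Prop.~4.2]{Rob} finds the same obstruction at $q^2$ for every partition containing $(4)$ or $(3,3)$. A rule for the coefficient of $q^2$ must therefore use other words or other weights, as the three-column rule of \cite{Bla} does. We leave this open.
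\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ATY} S.~Ariki, T.~Terasoma and H.-F.~Yamada, Higher Specht polynomials, \emph{Hiroshima Math. J.} 27 (1997), 177--188.

\bibitem{Ass1} S.~Assaf, Dual equivalence graphs I: a new paradigm for Schur positivity, \emph{Forum Math. Sigma} 3 (2015), e12.

\bibitem{Ass2} S.~Assaf, Toward the Schur expansion of Macdonald polynomials, \emph{Electron. J. Combin.} 25 (2018), doi:10.37236/7419.

\bibitem{BK} E.~Bender and D.~Knuth, Enumeration of plane partitions, \emph{J. Combin. Theory Ser. A} 13 (1972), 40--54.

\bibitem{Bla} J.~Blasiak, Haglund's conjecture on 3-column Macdonald polynomials, \emph{Math. Z.} 283 (2016), 601--628.

\bibitem{BF} J.~Blasiak and S.~Fomin, Noncommutative Schur functions, switchboards, and Schur positivity, \emph{Selecta Math.} 23 (2017), 727--766.

\bibitem{CHL} S.~Cho, J.~Hong and E.~Lee, Bases of the equivariant cohomologies of regular semisimple Hessenberg varieties, arXiv:2008.12500.

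\bibitem{Fis} S.~Fishel, Statistics for special $q,t$-Kostka polynomials, \emph{Proc. Amer. Math. Soc.} 123 (1995), 2961--2969.

\bibitem{GH} I.~Grojnowski and M.~Haiman, Affine Hecke algebras and positivity of LLT and Macdonald polynomials, preprint, 2007.

\bibitem{GP} M.~Guay-Paquet, A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra, arXiv:1601.05498.

\bibitem{Hag} J.~Haglund, \emph{The $q,t$-Catalan Numbers and the Space of Diagonal Harmonics}, Amer. Math. Soc., 2008.

\bibitem{HHL} J.~Haglund, M.~Haiman and N.~Loehr, A combinatorial formula for Macdonald polynomials, \emph{J. Amer. Math. Soc.} 18 (2005), 735--761.

\bibitem{Hai} M.~Haiman, Hilbert schemes, polygraphs and the Macdonald positivity conjecture, \emph{J. Amer. Math. Soc.} 14 (2001), 941--1006.

\bibitem{KO} D.~Kim and J.~Oh, The elliptic Hall algebra and the combinatorics of affine Springer fibers, arXiv:2611.14177.

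\bibitem{Lam} T.~Lam, Ribbon Schur operators, \emph{European J. Combin.} 29 (2008), 343--359.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, Sur une conjecture de H.~O.~Foulkes, \emph{C. R. Acad. Sci. Paris} 286 (1978), 323--324.

\bibitem{MS} M.~Masuda and T.~Sato, Unicellular LLT polynomials and twin of regular semisimple Hessenberg varieties, arXiv:2205.15526.

\bibitem{RTV} R.~Rim\'anyi, V.~Tarasov and A.~Varchenko, Partial flag varieties, stable envelopes, and weight functions, \emph{Quantum Topol.} 6 (2015), 333--364.

\bibitem{Rob} A.~Roberts, On the Schur expansion of Hall-Littlewood and related polynomials via Yamanouchi words, \emph{Electron. J. Combin.} 24(1) (2017), P1.57. Numbering follows arXiv:1404.1036.

\bibitem{Ste} J.~Stembridge, A concise proof of the Littlewood--Richardson rule, \emph{Electron. J. Combin.} 9 (2002), N5.

\bibitem{Tym} J.~Tymoczko, Permutation actions on equivariant cohomology of flag varieties, \emph{Contemp. Math.} 460 (2008), 365--384.

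\end{thebibliography}

\end{document}
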